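\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{font=\normalfont}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}

\title[PMDS codes and point--hyperplane incidences]{Bounding the field size of Partial MDS codes via point--hyperplane incidences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove new lower bounds on the field size $q$ of Partial MDS (PMDS) codes with a fixed number $s\geq 3$ of global parities. For $m\geq s$ blocks of length $r$, with local rate bounded away from $0$ and $1$, we show that $q=\Omega(r^{s-1}\min\{r,m^{(s-1)/(s-2)}\})$. The constructions from linearized Reed--Solomon codes are therefore optimal whenever $r^{(s-2)/(s-1)}\leq m\leq r$, which was previously known only for $m=\Theta(r)$. Over prime fields we obtain the stronger bound $q=\Omega(mr^s)$, and we complement it with explicit codes over prime fields of polynomial size. The lower bounds come from an incidence theorem in positive characteristic, proved by the polynomial method.
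\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A distributed storage system should repair the frequent small failures by contacting few servers, and it should also survive the rare large ones. \emph{Partial MDS (PMDS)} codes, also called maximally recoverable local reconstruction codes, do both as well as their redundancy permits \cite{BHH,GHJY}. The $n$ coordinates of such a code are split into $m$ blocks. On the $i$-th block the code restricts to an $[n_i,k_i]$ MDS code, and the whole code corrects $n_i-k_i$ erasures in each block together with any $s$ further erasures.

PMDS codes exist over all large enough fields \cite{CHL}. Since the cost of encoding and decoding grows with the field, the main problem about them is to determine the least field size $q$ which is possible. To describe what is known, fix $s\geq 3$ and $\varepsilon>0$. We call the parameters \emph{balanced} if there are $m\geq s$ blocks, all of the same length $r$ and the same local dimension $\ell$, with $\varepsilon r\leq \ell\leq (1-\varepsilon)r$. For balanced parameters the least field size $q_{\min}$ satisfies
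\begin{equation}\label{eq:known}
\Omega\left(m\,r^{s-1}\right)\leq q_{\min}\leq O\left(\max\{m,r\}^{s}\right).
\end{equation}
The lower bound is due to Gopi, Guruswami and Yekhanin \cite{GGY}. The upper bound is due to Cai, Miao, Schwartz and Tang \cite{CMST} and to Gopi and Guruswami \cite{GG}. Like the earlier construction of Mart\'inez-Pe\~nas and Kschischang \cite{MPK}, it uses linearized Reed--Solomon codes. The two bounds meet when $m=\Theta(r)$, and the recent survey \cite{BG} records this as the only case with $s\geq 3$ in which the optimal field size is known.

Linearized Reed--Solomon codes need a proper subfield. Bogart, Horlemann-Trautmann, Karpuk, Neri and Velasco \cite{BHKNV} studied PMDS codes as point sets on reducible curves. For $k_i=2$ and fixed $m\geq s$ they proved that $q=O(n^{s-1})$ suffices, and they pointed out that their method also works over prime fields. This raises a second question: how much does one lose by giving up subfields?

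In this article we address both questions by studying the points and hyperplanes which a single block of a PMDS code determines in $\PP^{s-1}$. We state the first three results for balanced parameters; Theorem~\ref{thm:main} allows unequal blocks and other local rates. Our results are the following.

\begin{enumerate}
\item ({\it A lower bound over all fields}) In Theorem~\ref{thm:main} we prove that
\[
q=\Omega\left(r^{s-1}\min\left\{r,\;m^{(s-1)/(s-2)}\right\}\right).
\]
More generally, the theorem improves the exponent in the lower bound of \eqref{eq:known} whenever $m=r^{\mu}$ with $\mu>0$ not an integer.
\item ({\it The optimal field size}) In Corollary~\ref{cor:optimal} we deduce that $q_{\min}=\Theta(r^s)$ throughout the range $r^{(s-2)/(s-1)}\leq m\leq r$. In this range it is the known constructions, and not the known lower bound, which have the right order.
\item ({\it Subfields are necessary}) Over a prime field we prove that $q=\Omega(mr^s)$. For $m\leq r$, prime fields thus lose a factor $\Omega(m)$ against extension fields. Even for bounded $m$, we obtain $q=\Omega(r^{s-1+1/(s-1)})$ unless $q$ is a perfect $(s-1)$-th power.
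\item ({\it An incidence theorem}) These bounds rest on Theorem~\ref{thm:incidence}. It says that a configuration of points and hyperplanes which is rich in incidences is either large or gives rise to a highly inseparable self-map of a line with many fixed points.
\item ({\it Explicit codes over prime fields}) In Theorem~\ref{thm:construction} we construct PMDS codes with arbitrary block parameters over every prime field of size at least $n^{O(s^2)}$. In the setting of \cite{BHKNV} the construction needs only $q=O(n^{\lfloor s/2\rfloor})$.
\end{enumerate}

These results do not settle the problem in general. The optimal exponent remains open for bounded $m$, and our lower bounds give no improvement when the number of local parities is bounded (see Remark~\ref{rmk:comparison}).

The article is organized as follows. Section~\ref{sec:prelim} collects what we need about PMDS codes and projective geometry. Section~\ref{sec:configurations} attaches a rich configuration to each block of a PMDS code, and Section~\ref{sec:incidence} proves the incidence theorem. Section~\ref{sec:lower} derives the lower bounds. Section~\ref{sec:construction} contains the construction and ends with a comparison with earlier work.

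\section{Preliminaries}\label{sec:prelim}

Throughout, $\F_q$ is a finite field of characteristic $p$ and $K$ is its algebraic closure.

\subsection{PMDS codes}
Fix a partition $I_1\sqcup\dots\sqcup I_m$ of the $n$ coordinates into blocks of sizes $n_i$, and positive integers $k_i\leq n_i$ and $s$. We write $a_i=n_i-k_i$ and $k=\sum_i k_i-s$, and as usual we assume that $k\geq\max_i k_i$.

\begin{definition}
A linear code $\calC\subseteq\F_q^n$ of dimension $k$ is a \emph{PMDS code} with localities $(k_1,\dots,k_m)$ and global parameter $s$ if the following hold:
\begin{enumerate}
\item its projection $\calC_i$ to the block $I_i$ is an $[n_i,k_i]$ MDS code for each $i$;
\item no nonzero codeword is supported in $T_1\cup\dots\cup T_m$, whenever $T_i\subseteq I_i$, $|T_i|\geq a_i$ and $\sum_i(|T_i|-a_i)=s$.
\end{enumerate}
\end{definition}

For $T\subseteq I_i$ let $\calC_i(T)$ be the space of words of $\calC_i$ supported in $T$. Since $\calC_i$ is MDS, this space has dimension $|T|-a_i$ when $|T|\geq a_i$.

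\begin{lemma}\label{lem:criterion}
Let $\calC_1,\dots,\calC_m$ be MDS codes with parameters $[n_i,k_i]$. The PMDS codes with these local codes are exactly the kernels of the linear maps $\pi:\bigoplus_i\calC_i\to\F_q^s$ with the following property:
\begin{equation}\label{eq:criterion}
\pi\text{ is injective on }\bigoplus_i\calC_i(T_i)\text{ whenever }|T_i|\geq a_i\text{ and }\sum_i(|T_i|-a_i)\leq s.
\end{equation}
\end{lemma}
\begin{proof}
A PMDS code has codimension $s$ in $\bigoplus_i\calC_i$, so it is the kernel of a map $\pi$ to $\F_q^s$. After enlarging the sets $T_i$, property \eqref{eq:criterion} becomes condition (2) of the definition. Conversely, assume \eqref{eq:criterion} and fix $i$. Since $\sum_{j\neq i}k_j\geq s$, the restriction of $\pi$ to $\bigoplus_{j\neq i}\calC_j$ is onto. Hence $\ker\pi$ has dimension $k$ and projects onto $\calC_i$.
\end{proof}

\subsection{Preliminaries on projective geometry}
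Hyperplanes of a projective space of dimension $e\geq1$ are in \emph{general position} if no $e+1$ of them have a common point.

\begin{definition}
Let $A\geq 2$. Take $eA$ hyperplanes in general position in a projective space of dimension $e$, and split them into $e$ classes of size $A$. The $A^e$ points obtained by intersecting one hyperplane from each class form an \emph{$A$-grid}.
\end{definition}

For $e=1$ an $A$-grid is just a set of $A$ points. For $e\geq2$, the grid points on a hyperplane of the first class form an $A$-grid in that hyperplane.

\begin{lemma}\label{lem:grid}
A form of degree less than $A$ which vanishes on an $A$-grid is zero.
\end{lemma}
\begin{proof}
This is clear for $e=1$. For $e\geq2$ the form vanishes, by induction, on each of the $A$ hyperplanes of the first class. It is then divisible by $A$ pairwise non-proportional linear forms.
\end{proof}

A nonconstant map $\phi:\PP^1\to\PP^1$ over $K$ can be written uniquely as $\phi(t)=\psi(t^Q)$, where $Q$ is a power of $p$ and $\psi'\neq0$. We call $Q$ the \emph{inseparable degree} and $\delta=\deg\psi$ the \emph{separable degree} of $\phi$, so that $\deg\phi=Q\delta$. Both numbers are independent of the coordinate and multiplicative under composition. The next lemma uses the iteration argument which Huang, Kosters, Petit, Yeo and Yun \cite{HKPYY} applied to quasi-subfield polynomials.

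\begin{lemma}\label{lem:fixed}
Let $\phi$ have inseparable degree $Q$ and separable degree $\delta$, and let $R$ be the number of its fixed points in $\PP^1(\F_q)$. Let $\nu$ be a positive integer.
\begin{enumerate}
\item If $Q^\nu<q$, then $R\leq \delta^\nu+q/Q^\nu$.
\item If $Q^\nu>q$, then $R\leq (Q\delta)^\nu/q+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Two distinct maps $\PP^1\to\PP^1$ of degrees $d_1,d_2$ agree at no more than $d_1+d_2$ points. The $\nu$-th iterate of $\phi$ has the form $\psi_\nu(t^{Q^\nu})$ with $\psi_\nu$ separable of degree $\delta^\nu$. Let $z\in\PP^1(\F_q)$ be fixed by $\phi$.

In case (1), put $P=q/Q^\nu$ and $w=z^{Q^\nu}$. Then $\psi_\nu(w)=z=w^P$. The maps $\psi_\nu$ and $t^P$ differ because only the first is separable, and $w$ determines $z$.

In case (2), the equality $z^q=z$ shows that $z$ is fixed by $\psi_\nu(t^{Q^\nu/q})$. This map has degree $(Q\delta)^\nu/q$, and it is not the identity because it is inseparable.
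\end{proof}

\section{Rich Configurations from PMDS Codes}\label{sec:configurations}

In this section we pass from codes to incidence geometry. If $z$ is a point of $\PP^{e+1}$, then the hyperplanes through $z$ are the points of a projective space $\Pi_z$ of dimension $e$.

\begin{definition}
Let $X$ be a nonempty set of points and $\calH$ a nonempty set of hyperplanes of $\PP^{e+1}(\F_q)$. The pair $(X,\calH)$ is \emph{$(A,B)$-rich} if:
\begin{enumerate}
\item for every $H\in\calH$, the set $X\cap H$ contains an $A$-grid of $H$;
\item for every $z\in X$, the set $\calH\cap\Pi_z$ contains a $B$-grid of $\Pi_z$.
\end{enumerate}
\end{definition}

Projective duality turns an $(A,B)$-rich pair into a $(B,A)$-rich pair, with the roles of points and hyperplanes exchanged.

Now let $\calC=\ker\pi$ be a PMDS code with $s\geq3$ and put $e=s-2$. Assume that $a_i\geq a$ and $k_i\geq\ell$ for all $i$, where $a,\ell\geq 8s$. If $T\subseteq I_i$ has $a_i+t$ elements with $1\leq t\leq s$, then $\pi$ is injective on $\calC_i(T)$. Thus
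\[
\Lambda_T:=\PP\big(\pi(\calC_i(T))\big)\subseteq\PP^{s-1}
\]
is a subspace of dimension $t-1$. We define
\[
X_i=\{\Lambda_S: S\subseteq I_i,\ |S|=a_i+1\},\qquad
\calH_i=\{\Lambda_T: T\subseteq I_i,\ |T|=a_i+s-1\}.
\]
These are sets of points and of hyperplanes, respectively. Different subsets of $I_i$ may well give the same point, and our task will be to bound $|X_i|$ from below.

\begin{proposition}\label{prop:rich}
Each pair $(X_i,\calH_i)$ is $\left(\lfloor a/e\rfloor,\lfloor(\ell-1)/e\rfloor\right)$-rich.
\end{proposition}
\begin{proof}
Let $|T|=a_i+s-1$. Since $\pi$ is injective on $\calC_i(T)$, for $J\subseteq T$ we have
\[
\bigcap_{j\in J}\pi\big(\calC_i(T\setminus\{j\})\big)=\pi\big(\calC_i(T\setminus J)\big).
\]
The right side is zero when $|J|=e+1$, and it defines a point of $X_i$ when $|J|=e$. So the subspaces $\Lambda_{T\setminus\{j\}}$ are at least $a$ hyperplanes of $\Lambda_T$ in general position, and any $e$ of them meet in a point of $X_i$. This gives the first condition.

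Let $|S|=a_i+1$ and $z=\Lambda_S$. For $j\in I_i\setminus S$, the space $\calC_i(S\cup\{j\})$ contains a word which is nonzero at $j$. Comparing dimensions, we get
\[
\sum_{j\in J}\calC_i(S\cup\{j\})=\calC_i(S\cup J)
\]
for nonempty $J\subseteq I_i\setminus S$. So among the $k_i-1$ lines $\Lambda_{S\cup\{j\}}$ through $z$, any $e+1$ span $\PP^{s-1}$ and any $e$ span a member of $\calH_i$. The hyperplanes containing one such line form a hyperplane of $\Pi_z$. We obtain at least $\ell-1$ hyperplanes of $\Pi_z$ in general position, any $e$ of which meet in a member of $\calH_i$. This gives the second condition.
\end{proof}

The sets $X_i$ were introduced in \cite{GGY}, where the next lemma is proved with slightly different constants. We repeat the short argument.

\begin{lemma}[\cite{GGY}]\label{lem:GGY}
If $m\geq s$, then $\min_i|X_i|\leq 2s^2q/m$.
\end{lemma}
\begin{proof}
By \eqref{eq:criterion}, $s$ points taken from $s$ different sets $X_i$ are independent. Hence no hyperplane meets $s$ of these sets.

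Let $t=\min_i|X_i|$ and let $H$ be a uniformly random hyperplane over $\F_q$. It contains a given point with probability $\theta=(q^{s-1}-1)/(q^s-1)\geq 1/(q+1)$, and two given points with probability at most $\theta^2$. If $Z$ counts the points of a fixed $t$-subset of $X_i$ lying on $H$, then
\[
\Pr(Z>0)\geq\frac{E(Z)^2}{E(Z^2)}\geq\frac{t\theta}{1+t\theta}\geq\frac{t}{t+q+1}.
\]
Summing over $i$ gives $mt\leq(s-1)(t+q+1)$. Since $m-s+1\geq m/s$, we conclude that $t\leq s(s-1)(q+1)/m$.
\end{proof}

\section{An Incidence Theorem for Rich Configurations}\label{sec:incidence}

In this section we show that a rich configuration can be small only because of the Frobenius map.

\begin{theorem}\label{thm:incidence}
Let $e\geq1$ and $A,B\geq8$, and let $(X,\calH)$ be an $(A,B)$-rich pair in $\PP^{e+1}(\F_q)$. Put
\[
D=(e+1)!\,2^e\,\frac{|\calH|}{B^e}.
\]
If $D\leq AB/(60e)$, then there is a nonconstant map $\phi:\PP^1\to\PP^1$ over $K$ such that:
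\begin{enumerate}
\item the degree of $\phi$ is at most $D$;
\item the inseparable degree $Q$ of $\phi$ satisfies $Q\geq\max\{p,B/12\}$;
\item $\phi$ has at least $A/2$ fixed points in $\PP^1(\F_q)$.
\end{enumerate}
\end{theorem}

In particular $|\calH|=\Omega_e(B^e\min\{AB,p\})$. For $e=1$ this consequence also follows from the Szemer\'edi--Trotter theorem in positive characteristic of Lewko \cite{Lewko}, proved over prime fields also by Miao and Xie \cite{MX}. We owe to \cite{Lewko} the idea of studying the multiplicities of an auxiliary polynomial along lines. The step in which we differentiate a polynomial of minimal degree is familiar from the joints problem \cite{KSS}. What we need beyond these works is arbitrary dimension, and information in small characteristic.

\begin{example}
Let $\F_Q$ be a subfield of $\F_q$ with $Q\geq 8e$, and take all points and all hyperplanes defined over $\F_Q$. A rational normal curve supplies $Q+1$ hyperplanes in general position, so this pair is $(A,A)$-rich for $A=\lfloor Q/e\rfloor$. Here $D=\Theta_e(Q)$, which is far smaller than $A^2$ for large $Q$, and $\phi(t)=t^Q$ is a map of the kind described in the theorem.
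\end{example}

For the rest of the section we assume the hypotheses of Theorem~\ref{thm:incidence}. Put $d=\lfloor D\rfloor$ and $\kappa=\lfloor B/2\rfloor$. Then $\kappa\geq\max\{4,B/3\}$, and so
\begin{equation}\label{eq:d}
d\leq\frac{A\kappa}{20e}.
\end{equation}

Over the infinite field $K$ we can choose a hyperplane at infinity which misses $X$, and a point on it which lies on no member of $\calH$. We thereby obtain affine coordinates $(x,y)=(x_1,\dots,x_e,y)$ in which all points of $X$ are affine and every $H\in\calH$ has an equation
\[
y=u_H\cdot x+b_H,\qquad u_H\in K^e,\ b_H\in K.
\]
We use $x$ as coordinates on $H$. For a polynomial $F(x,y,u)$, where $u=(u_1,\dots,u_e)$, we write
\[
F|_H(x):=F(x,\,u_H\cdot x+b_H,\,u_H).
\]

\begin{lemma}\label{lem:auxiliary}
There are a hyperplane $H\in\calH$ and polynomials $f_0,f_1,\dots,f_e$ on $H$, of degree at most $d$ and not all zero, with the following property. For every $z\in X\cap H$ and every $1\leq i\leq e$, the polynomial $f_i-x_i(z)f_0$ vanishes to order at least $\kappa$ at $z$.
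\end{lemma}
\begin{proof}
Let $V$ be the space of polynomials $F(x,y,u)$ of degree at most $d$ in $(x,y)$ and at most $\kappa$ in $u$ which satisfy $F|_H=0$ for every $H\in\calH$. Each $H$ imposes at most $\binom{d+e}{e}$ linear conditions. The number of available monomials is
\[
\binom{d+e}{e}\cdot\frac{d+e+1}{e+1}\binom{\kappa+e}{e}
>\binom{d+e}{e}\cdot\frac{D}{e+1}\cdot\frac{(B/2)^e}{e!}=\binom{d+e}{e}|\calH|.
\]
So $V\neq0$. Choose a nonzero $F\in V$ of least total degree.

The polynomial $F$ is not constant. It is not a $p$-th power either, since its $p$-th root would lie in $V$. As $K$ is perfect, some first partial derivative $F'$ of $F$ is nonzero. By minimality $F'\notin V$, so $F'|_H\neq 0$ for some $H\in\calH$. For this $H$ we define
\[
f_0=(\partial_yF)|_H,\qquad f_i=(\partial_{u_i}F+x_i\,\partial_yF)|_H\quad(1\leq i\leq e).
\]
These polynomials have degree at most $d$. Differentiating the identity $F|_H=0$ gives $(\partial_{x_i}F)|_H=-(u_H)_if_0$. Hence if $f_0,\dots,f_e$ were all zero, every first partial derivative of $F$ would restrict to zero on $H$, contrary to the choice of $H$.

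Now fix $z=(x^0,y^0)\in X$. In new variables $v=(v_1,\dots,v_e)$ expand
\[
G(v,u):=F(x^0+v,\,y^0+u\cdot v,\,u)=\sum_\alpha g_\alpha(u)v^\alpha .
\]
Then $\deg g_\alpha\leq\kappa+|\alpha|$. If $H'\in\calH$ passes through $z$, then $G(v,u_{H'})=F|_{H'}(x^0+v)=0$, so every $g_\alpha$ vanishes at $u_{H'}$. The slope $u$ is a system of affine coordinates on $\Pi_z$, and thus every $g_\alpha$ vanishes on a $B$-grid. For $|\alpha|<\kappa$ we have $\deg g_\alpha<B$, so $g_\alpha=0$ by Lemma~\ref{lem:grid}.

It follows that $G$ lies in the ideal $(v_1,\dots,v_e)^\kappa$. The same is then true of
\[
\partial_{u_i}G=\big(\partial_{u_i}F+v_i\,\partial_yF\big)(x^0+v,\,y^0+u\cdot v,\,u).
\]
If $z\in H$, we substitute $u=u_H$ and $v=x-x^0$. The right side becomes $f_i-x^0_if_0$, which therefore vanishes to order at least $\kappa$ at $z$.
\end{proof}

\begin{lemma}\label{lem:line}
There are a line $\mathcal L$, an affine coordinate $t$ on it, and a rational function $\phi(t)$ of degree at most $d$, such that $\phi-t(z)$ vanishes to order at least $\kappa/2$ at $z$ for at least $A/2$ points $z\in X\cap\mathcal L$.
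\end{lemma}
\begin{proof}
Take $H$ and $f_0,\dots,f_e$ from Lemma~\ref{lem:auxiliary}, and fix an $A$-grid in $X\cap H$. We reduce the dimension one step at a time.

Suppose that $e\geq2$. For each hyperplane $\{\lambda=0\}$ in the first class of the grid, let $\beta_\lambda$ be the largest exponent such that $\lambda^{\beta_\lambda}$ divides all of $f_0,\dots,f_e$. The $A$ exponents $\beta_\lambda$ sum to at most $d$, so one of them is at most $d/A$. For that $\lambda$, divide every $f_i$ by $\lambda^{\beta_\lambda}$ and restrict it to $\{\lambda=0\}$. The new polynomials are not all zero and have degree at most $d$. At each grid point $z$ on $\{\lambda=0\}$, the order of vanishing of $f_i-x_i(z)f_0$ has dropped by at most $d/A$. These points again form an $A$-grid, so we can repeat the step.

After $e-1$ steps we have a line $\mathcal L$ containing $A$ points of $X$, and polynomials $f_0,\dots,f_e$ on $\mathcal L$ of degree at most $d$, not all zero. At each of the $A$ points $z$, every $f_i-x_i(z)f_0$ vanishes to order at least
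\[
\kappa':=\kappa-(e-1)d/A .
\]
By \eqref{eq:d} we have $A\kappa'>d$. If $f_0$ were zero, then each $f_i$ would have more than $d$ zeros counted with multiplicity, and would be zero too. So $f_0\neq0$.

Since $\deg f_0\leq d$, at least $A/2$ of our points have the property that $f_0$ vanishes there to order at most $2d/A$. Choose $i$ such that $x_i$ is not constant on $\mathcal L$, and put $t=x_i$ and $\phi=f_i/f_0$. At each of these points $z$, the order of $\phi-t(z)$ is at least $\kappa-(e+1)d/A$. This is at least $\kappa/2$ by \eqref{eq:d}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:incidence}]
Take $\mathcal L$, $t$ and $\phi$ from Lemma~\ref{lem:line}, and identify each of the points $z$ given there with its coordinate $t(z)$. Then $\phi(z)=z$ at these points. In particular $\phi$ is not constant. Write $\phi(t)=\psi(t^Q)$ with $\psi'\neq0$, so that $\deg\psi\leq d/Q$. Since $t^Q-z^Q=(t-z)^Q$, the function $\psi-z$ vanishes to order at least $\kappa/(2Q)$ at $z^Q$.

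Suppose that $Q\leq\kappa/4$. Then $\kappa/(2Q)\geq2$, so $\psi'$ vanishes to order at least $\kappa/(2Q)-1\geq\kappa/(4Q)$ at $A/2$ or more distinct points. The numerator of $\psi'$ is a nonzero polynomial of degree at most $2d/Q$. Hence $A\kappa/(8Q)\leq 2d/Q$, which contradicts \eqref{eq:d}. Therefore $Q>\kappa/4\geq\max\{1,B/12\}$, and $Q\geq p$ because $Q$ is a power of $p$.

Finally, regard $\phi$ as a self-map of the projective line $\mathcal L$. It fixes at least $A/2$ points of $X$. These points are $\F_q$-rational, so $\mathcal L$ is defined over $\F_q$. Transporting $\phi$ along an $\F_q$-isomorphism $\mathcal L\cong\PP^1$ changes neither its degree nor its inseparable degree, and gives the required map.
\end{proof}

\section{Lower Bounds on the Field Size}\label{sec:lower}

We now combine the two previous sections. By Lemma~\ref{lem:GGY}, a small field forces some $X_i$ to be small. Theorem~\ref{thm:incidence} then produces an inseparable map, and Lemma~\ref{lem:fixed} shows that this map cannot have enough fixed points over a small field.

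\begin{theorem}\label{thm:main}
Fix integers $s\geq3$ and $\nu\geq2$. There are constants $c>0$ and $N_0$, depending only on $s$ and $\nu$, with the following property. Suppose that there is a PMDS code over $\F_q$ with global parameter $s$ and $m\geq s$ blocks, such that
\[
k_i\geq\ell\geq N_0\quad\text{and}\quad n_i-k_i\geq a\geq N_0\qquad\text{for all }i.
\]
Then the following statements hold.
\begin{enumerate}
\item We have $q\geq c\,\min\left\{a^\nu\ell,\ (ma^{s-2})^{\nu/(\nu-1)}\right\}$. In particular, the choice $\nu=s-1$ gives
\[
q\geq c\,a^{s-1}\min\left\{\ell,\ m^{(s-1)/(s-2)}\right\}.
\]
\item If $q$ is not a perfect $(s-1)$-th power, then $q\geq c\,a^{s-1}\min\left\{\ell,\ m\ell^{1/(s-1)}\right\}$.
\item If $q$ is prime, then $q\geq c\,m\,a^{s-1}\ell$.
\end{enumerate}
\end{theorem}
\begin{proof}
We write $\gtrsim$ and $\lesssim$ for inequalities which hold up to a positive factor depending only on $s$ and $\nu$. Take $N_0\geq8s$ and put
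\[
e=s-2,\qquad A=\lfloor(\ell-1)/e\rfloor,\qquad B=\lfloor a/e\rfloor,\qquad W=ma^{s-2}.
\]
Then $A,B\geq8$, $A\gtrsim\ell$ and $B\gtrsim a$. We will use that a weighted geometric mean is at least the minimum of its terms:
\begin{equation}\label{eq:mean}
Wa\ell^{1/\nu}=\big(a^\nu\ell\big)^{1/\nu}\big(W^{\nu/(\nu-1)}\big)^{(\nu-1)/\nu}\geq\min\big\{a^\nu\ell,\ W^{\nu/(\nu-1)}\big\}.
\end{equation}

By Lemma~\ref{lem:GGY} there is an index $i$ with $|X_i|\lesssim q/m$. By Proposition~\ref{prop:rich}, the dual of $(X_i,\calH_i)$ is an $(A,B)$-rich pair with exactly $|X_i|$ hyperplanes. For this dual pair, the number $D$ of Theorem~\ref{thm:incidence} satisfies
\begin{equation}\label{eq:D}
D\lesssim q/W.
\end{equation}
If $D>AB/(60e)$, then $q\gtrsim Wa\ell=ma^{s-1}\ell$. This gives (2) and (3), and it gives (1) by \eqref{eq:mean}. We may therefore assume that Theorem~\ref{thm:incidence} applies. We obtain a map with at least $A/2$ fixed points in $\PP^1(\F_q)$, whose inseparable degree $Q$ and separable degree $\delta$ satisfy
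\[
Q\delta\leq D,\qquad Q\gtrsim a,\qquad Q\geq p.
\]

If $q$ is prime, then $q\leq Q\leq D\lesssim q/W$. This is impossible when $N_0$ is large enough, because $W\geq a\geq N_0$. This proves (3).

To prove (1), suppose first that $q\leq Q^\nu$. Then $q\leq D^\nu\lesssim(q/W)^\nu$ by \eqref{eq:D}, and so $q\gtrsim W^{\nu/(\nu-1)}$. Suppose next that $q>Q^\nu$. By Lemma~\ref{lem:fixed}(1), one of $q/Q^\nu$ and $\delta^\nu$ is at least $A/4$. In the first case $q\gtrsim a^\nu\ell$. In the second case $D\geq Q\delta\gtrsim a\ell^{1/\nu}$, so $q\gtrsim Wa\ell^{1/\nu}$. Thus
\begin{equation}\label{eq:above}
q>Q^\nu\quad\Longrightarrow\quad q\gtrsim\min\big\{a^\nu\ell,\ Wa\ell^{1/\nu}\big\},
\end{equation}
and (1) follows from \eqref{eq:mean}.

To prove (2), take $\nu=s-1$, so that $q\neq Q^{s-1}$. If $q>Q^{s-1}$, then \eqref{eq:above} is the desired bound. If $q<Q^{s-1}$, then Lemma~\ref{lem:fixed}(2) gives $A/2-1\leq D^{s-1}/q$. By \eqref{eq:D} this yields $q^{s-2}\gtrsim W^{s-1}\ell$, that is,
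\[
q\gtrsim a^{s-1}m^{(s-1)/(s-2)}\ell^{1/(s-2)}\geq a^{s-1}m\,\ell^{1/(s-1)}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:optimal}
Fix $s\geq3$ and $\varepsilon>0$, and consider balanced parameters with $m$ blocks of length $r\to\infty$.
\begin{enumerate}
\item If $r^{(s-2)/(s-1)}\leq m\leq r$, then the least size of a field carrying a PMDS code is $\Theta(r^s)$.
\item For every $m\geq s$, a prime field carrying a PMDS code has size $\Omega(mr^s)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Both $\ell$ and $a=r-\ell$ are at least $\varepsilon r$, so the lower bounds are parts (1) and (3) of Theorem~\ref{thm:main}. By \cite{GG}, PMDS codes with these parameters exist over a field of size $O(\max\{m,r\})^{\min\{s,\ell\}}$. This is $O(r^s)$ when $m\leq r$.
\end{proof}

\begin{example}
Let $s=3$ and $m=\lceil\sqrt r\,\rceil$, so that $n=\Theta(r^{3/2})$. The bounds \eqref{eq:known} place the least field size between the orders $n^{5/3}$ and $n^2$. By Corollary~\ref{cor:optimal} it is $\Theta(n^2)$, whereas a prime field must have size $\Omega(n^{7/3})$.
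\end{example}

\begin{remark}
Other values of $\nu$ are useful when there are more than $r$ blocks. For balanced parameters with $m=r^\mu$, let $\{\mu\}$ be the fractional part of $\mu$ and take $\nu=\lfloor\mu\rfloor+s-1$. Theorem~\ref{thm:main}(1) then gives $q=\Omega(r^{\mu+s-1+\eta})$ with
\[
\eta=\min\left\{1-\{\mu\},\ \frac{\{\mu\}}{\nu-1}\right\}.
\]
This exponent exceeds the exponent $\mu+s-1$ of \eqref{eq:known} unless $\mu$ is an integer.
\end{remark}

\section{Explicit PMDS Codes over Prime Fields}\label{sec:construction}

In this section we show that, for fixed $s$, the loss over prime fields is at most polynomial. We write down a code over the integers whose relevant determinants are small, and are nonzero modulo an auxiliary prime. This device goes back to Erd\H{o}s (see \cite{Roth}). We combine it with cosets of roots of unity, which are used for locality in \cite{TB}.

Assume that $s\geq2$ and $\max_ik_i\geq2$, and put $L=\min\{s,\max_ik_i\}$. For $0\leq j<s$ let $w_j\in\{0,\dots,L-1\}$ be the residue of $j$ modulo $L$, and set
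\[
E=\sum_{j=0}^{s-1}w_j\leq\binom s2 .
\]
Let $\rho$ be the least prime with $\rho\equiv1\pmod L$ and $\rho>mL$. By the prime number theorem for arithmetic progressions, $\rho=O_s(m)$. Choose $\zeta\in\F_\rho^*$ of order $L$, and choose $\beta_1,\dots,\beta_m\in\F_\rho^*$ in distinct cosets of $\langle\zeta\rangle$. For $b\geq0$ let $u_{i,b}\in\{0,\dots,\rho-1\}^s$ be the integer vector with coordinates
\[
u_{i,b}(j)\equiv\beta_i^{\,j}\prod_{c=0}^{b-1}\big(\zeta^j-\zeta^c\big)\pmod\rho,\qquad 0\leq j<s.
\]
Observe that $u_{i,b}(j)=0$ whenever $b>w_j$.

Label the coordinates of the block $I_i$ by the integers $\rho,2\rho,\dots,n_i\rho$. Let $\calC_i$ be the Reed--Solomon code over $\F_p$ in which the polynomial $f=\sum_{b<k_i}f_bz^b$ is encoded as $\big(\sum_bf_bx^{k_i-1-b}\big)_{x\in I_i}$. Define $\pi$ on $\calC_i$ by $\pi(f)=\sum_bf_bu_{i,b}$, and let $\calC=\ker\pi$.

\begin{theorem}\label{thm:construction}
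Let $R=\rho\max_ik_in_i$. For every prime $p>s!\,(2\rho)^sR^E$, the code $\calC$ is a PMDS code over $\F_p$ with localities $(k_1,\dots,k_m)$ and global parameter $s$.
\end{theorem}
\begin{proof}
Since $p>R$, the labels within a block are distinct and nonzero in $\F_p$. Hence $\calC_i$ is an $[n_i,k_i]$ MDS code, and it remains to check \eqref{eq:criterion}. Let $|T_i|=a_i+t_i$ with $t_i\geq0$ and $\sum_it_i=s$, and note that $t_i\leq L$. The word encoding $f$ vanishes at $x$ exactly when $1-xz$ divides $f$. So $\calC_i(T_i)$ has the basis
\[
z^bP_i\quad(0\leq b<t_i),\qquad\text{where } P_i=\prod_{x\in I_i\setminus T_i}(1-xz)\in\mathbb Z[z].
\]
Let $M$ be the $s\times s$ integer matrix whose columns are the vectors $\pi(z^bP_i)$, computed over $\mathbb Z$. We must show that $p$ does not divide $\det M$.

Modulo $\rho$ we have $P_i\equiv1$, so the columns of $M$ reduce to the vectors $u_{i,b}$ with $b<t_i$. Expanding the product in its definition shows that $u_{i,b}$ is congruent to the Vandermonde column of $\zeta^b\beta_i$, plus a combination of the Vandermonde columns of $\zeta^c\beta_i$ for $c<b$. Thus $\det M$ is congruent to the Vandermonde determinant of the $s$ distinct elements $\zeta^b\beta_i$. In particular $\det M\neq0$.

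The coefficient of $z^c$ in $P_i$ has absolute value at most $R^c$, and it can contribute to row $j$ of $M$ only if $c\leq w_j$. Every entry of row $j$ therefore has absolute value at most $\rho(1+R+\dots+R^{w_j})\leq2\rho R^{w_j}$. We conclude that $0<|\det M|\leq s!\,(2\rho)^sR^E<p$.
\end{proof}

\begin{corollary}\label{cor:construction}
Fix $s\geq2$. For all block parameters with $\max_i k_i\geq 2$, there are explicit PMDS codes of length $n$ over every prime field of size at least $n^{O(s^2)}$. If $m$ is fixed and all $k_i=2$, then prime fields of size $O(n^{\lfloor s/2\rfloor})$ suffice.
\end{corollary}
\begin{proof}
In general $\rho=O_s(n)$, $R=O_s(n^3)$ and $E\leq\binom s2$. In the special case $\rho=O_{m,s}(1)$, $R=O_{m,s}(n)$ and $E=\lfloor s/2\rfloor$.
\end{proof}

We close by comparing our bounds with the literature.

\begin{remark}\label{rmk:comparison}
We keep $s\geq3$ fixed.

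The lower bound in \eqref{eq:known} comes from Lemma~\ref{lem:GGY} and the estimate $|X_i|=\Omega(r^{s-1})$, which counts points that are distinct because they lie in a common subspace $\Lambda_T$. That argument treats all fields alike. Our improvement comes from using the incidences between $X_i$ and $\calH_i$ in both directions. For this reason it needs both $k_i$ and $n_i-k_i$ to be large, and it does not improve the exponents of \cite{GGY} when either one is bounded.

For balanced parameters with $m\leq r$, the constructions of \cite{CMST,GG} are optimal once $m\geq r^{(s-2)/(s-1)}$. For smaller $m$, Theorem~\ref{thm:main} narrows the gap without closing it. When $m$ is bounded, the order $r^{s-1}$ of \cite{GGY} can be attained only if $q$ is a perfect $(s-1)$-th power, and our argument does not exclude such fields.

Over prime fields, the general existence bound $\binom{n-1}{k-1}$ of \cite{CHL} is exponential for balanced parameters. We know of no earlier polynomial bound over prime fields, for general $s$, when $k_i$ and $n_i-k_i$ both grow linearly with the block length. For bounded $m$, Corollaries~\ref{cor:optimal} and~\ref{cor:construction} place the exponent between $s$ and $O(s^2)$, and we do not know its true order.

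Finally, for $k_i=2$ and fixed $m$, Corollary~\ref{cor:construction} replaces the probabilistic bound $O(n^{s-1})$ of \cite{BHKNV} by the explicit bound $O(n^{\lfloor s/2\rfloor})$, which is linear for $s=3$. For $s\geq6$ the bound $O(n^2)$ of \cite{MPK} is smaller, but it requires a field of square order.
\end{remark}

\end{document}
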